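\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\nic}{\mathfrak B}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Na}{\mathbb N}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Module categories over an arbitrary field]{Module categories over quantum linear spaces and Nichols algebras of diagonal type over an arbitrary field}
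\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Indecomposable exact module categories over the bosonization of a finite-dimensional quantum linear space are classified over an arbitrary field, generators with trivial self-braiding being allowed. A classification is also obtained, over any field, for all finite-dimensional Nichols algebras of diagonal type having no root with trivial self-braiding.
\end{abstract}

\maketitle

\section{Introduction}

Module categories are to a tensor category what modules are to a ring. For finite tensor categories, Etingof and Ostrik \cite{EO} singled out the \emph{exact} module categories and raised the problem of listing the indecomposable ones. For the category $\Rep(H)$ of a Hopf algebra, such a list accounts at once for the Galois objects, the coideal subalgebras and the twists of $H$.

\medbreak

Taft algebras and finite supergroups were treated in \cite{EO}. The problem was translated into the language of comodule algebras in \cite{AM}, and a lifting technique for pointed Hopf algebras was developed in \cite{M1}. Mombelli \cite{M2} applied it to the liftings of quantum linear spaces over an algebraically closed field of characteristic zero. It was later used for Hopf algebras over $S_3$ and $S_4$ \cite{GM}, and refined by Nakamura, Shibata and Shimizu \cite{NSS} for $u_q(\mathfrak{sl}_2)$. Over an algebraically closed field of positive characteristic, Gelaki \cite{Ge} described the module categories of a finite group scheme by subgroup schemes and 2-cocycles.

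\medbreak

Our purpose is to remove every hypothesis on the field from the main theorem of \cite{M2}, and to go beyond quantum linear spaces.

Let $\ku$ be any field, $\Gamma$ a finite Abelian group and $U=\nic(V)\#\ku\Gamma$, where $\nic(V)$ is a finite-dimensional quantum linear space on generators $x_1,\dots,x_\theta$ with self-braidings $q_1,\dots,q_\theta$. In characteristic $p$ we allow $q_i=1$, in which case $x_i^p=0$. We shall prove in Theorem \ref{qls} that the indecomposable exact module categories over $\Rep(U)$ are classified by
\begin{itemize}
\item a subset $J\subseteq\{1,\dots,\theta\}$,
\item a finite-dimensional $\Gamma$-graded division algebra $E$,
\item elements $\xi_i$ and $\alpha_{ij}$, $i<j$, in prescribed twisted centers of $E$, such that for every $j\in J$ one has $\alpha_{ij}=0$ for all $i<j$, and $\xi_j=0$ unless $q_j=1$.
\end{itemize}
These data are taken up to graded isomorphisms of $E$, an action of $\Gamma$ and, when $q_i=1$, translations $\xi_i\mapsto\xi_i+b^p$. The algebra $E$ cannot be avoided, since it is the classifying datum when $V=0$. Even over the complex numbers the theorem amends the list of \cite{M2}, see Remark \ref{compare}.

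\smallbreak

For an arbitrary finite-dimensional Nichols algebra of diagonal type, the subset $J$ is replaced by a chamber of the root system, and $(\xi,\alpha)$ by a homomorphism to $E$ from an algebra $\Zc$ with one generator for each defining relation. These data give all module categories (Theorem \ref{complete}). If no root has trivial self-braiding, which is automatic in characteristic zero, we obtain a list without repetitions (Theorem \ref{general}). Outside quantum linear spaces we do not in general compute the relations of $\Zc$, and we do not determine the repetitions when some root has trivial self-braiding.

The results pass to all cocycle deformations of $U$. Over any field, these include all liftings of quantum linear spaces with $q_i\ne1$.

\medbreak

Several ideas come from earlier work. Our main tool is a version for comodule algebras of the reflections of Heckenberger \cite{H}, \cite{HS2}. It is modeled on partial dualization \cite{BLS} and on the duality for smash products \cite{BM}. That chambers parametrize the multigraded coideal subalgebras is a theorem of Heckenberger and Schneider \cite{HS1}. The description of cleft objects by homomorphisms defined on a subalgebra of coinvariants goes back to G\"unther \cite{Gu}, see also \cite{A+}.

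\medbreak

Section \ref{s-nichols} collects facts on Nichols algebras and their comodule algebras, and Section \ref{s-refl} constructs the reflections. The general results are proved in Section \ref{s-general}. There Lemma \ref{dichotomy} is the key step, since it removes the outer derivations that appear in positive characteristic. Quantum linear spaces are treated in Section \ref{s-qls} and their liftings in Section \ref{s-lift}.

\subsection{Preliminaries and notation}

The field $\ku$ is arbitrary. Comodules are left comodules and are finite-dimensional, except for those built from a tensor algebra. The word \emph{degree} refers to $\Gamma$-gradings and \emph{weight} to $\Z^\theta$-gradings. If $a$ has degree $g$ and $\chi:\Gamma\to\ku^\times$ is a character, we shall write $\chi(a)=\chi(g)$. Formulas with this notation are meant for homogeneous elements. We put $(n)_q=1+q+\dots+q^{n-1}$.

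A comodule algebra is \emph{simple} if it is nonzero and has no nontrivial costable two-sided ideal. We write $A\sim A'$ for equivariant Morita equivalence. The next result is due to \cite{AM}, \cite{Sk}. For arbitrary fields it follows from the Morita duality of \cite[\S\S2--3]{NSS} and \cite[Theorem 7.1]{CSZ}.

\begin{teo}\label{AM}
Let $H$ be a finite-dimensional Hopf algebra. Then $A\mapsto{}_A\Mo$ is a bijection from the $\sim$-classes of simple $H$-comodule algebras to the equivalence classes of indecomposable exact module categories over $\Rep(H)$. If $A$ is simple, the algebras equivalent to $A$ are the $\End_A(P)$ with $0\ne P\in{}^H\Mo_A$.\qed
\end{teo}

In particular $eAe\sim A$ for any nonzero coinvariant idempotent $e$. Conversely, two equivalent simple algebras are complementary corners of a third one, namely $\End_A(A\oplus P)$.

\section{Nichols algebras of diagonal type}\label{s-nichols}

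\subsection{Frames}

Fix a homomorphism $\Z^\theta\to\Gamma\times\operatorname{Hom}(\Gamma,\ku^\times)$, $\gamma\mapsto(g_\gamma,\chi_\gamma)$. A basis $\bb=\{\beta_1,\dots,\beta_\theta\}$ of $\Z^\theta$ defines a Yetter--Drinfeld module $V_\bb$ with basis $x_1,\dots,x_\theta$, where $x_i$ has weight $\beta_i$, degree $g_{\beta_i}$ and character $\chi_{\beta_i}$. Put $\nic_\bb=\nic(V_\bb)$ and $U_\bb=\nic_\bb\#\ku\Gamma$. When $\bb$ is understood we drop it and write
$$g_i=g_{\beta_i},\qquad\chi_i=\chi_{\beta_i},\qquad q_{ij}=\chi_j(g_i),\qquad q_i=q_{ii}.$$
Let $\ee$ be the canonical basis. We assume that $\nic_\ee$ is finite-dimensional, and the Hopf algebra to be studied is $U_\ee$.

Suppose that $\dim\nic_\bb<\infty$ and fix $j$. Let $N_j$ be the least $N>0$ with $(N)_{q_j}=0$. For $i\neq j$ let $m_i$ be the least $m\geq0$ with
$$(m+1)_{q_j}(1-q_j^mq_{ij}q_{ji})=0.$$
The \emph{reflection} $s_j\bb$ consists of $\beta'_j=-\beta_j$ and $\beta'_i=\beta_i+m_i\beta_j$. It has the same numbers $N_j$ and $m_i$, so $s_js_j\bb=\bb$. The bases obtained from $\ee$ by successive reflections will be called \emph{frames}. We regard them as sets, and their elements are the \emph{roots}. The monoid generated by $\bb$ is denoted by $\Na\bb$, and the Hilbert series of a space $M$ graded by weights by $h(M)=\sum_\gamma\dim M_\gamma\,e^\gamma$.

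The following facts hold over any field, see \cite{H} and \cite[Chapters 4, 13--15]{HS2}.

\begin{teo}\label{roots}
There are finitely many frames, and for every frame $\bb$:
\begin{enumerate}
\item $h(\nic_{s_j\bb})=e^{-(N_j-1)\beta_j}\,h(\nic_\bb)$;
\item every root lies in $\pm\Na\bb$, and $\beta_j$ is the only root in $\Na\bb$ that is not in $\Na s_j\bb$;
\item for $i\neq j$ and $n\le m_i$, the algebra $\nic_\bb$ has no relation of weight $\beta_i+n\beta_j$.\qed
\end{enumerate}
\end{teo}

By (1), all the $\nic_\bb$ have the same dimension. Let $\mu(M)\in\mathbb Q^\theta$ be the mean of the weights of $M$, counted with multiplicity. Then
\begin{equation}\label{mean}
\mu(\nic_\bb)\text{ determines the frame }\bb.
\end{equation}
Indeed, the series $h(\nic_\bb)$ are translates of one another, and the support of $h(\nic_\bb)$ generates $\Na\bb$.

Given $\bb$, start from $\ee$ and reflect repeatedly at a root outside $\Na\bb$. By (2) this process ends at $\bb$. For each $\bb$ we fix one such sequence and call it the \emph{gallery} of $\bb$.

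\subsection{Comodule algebras}

Fix a frame. For a $U$-comodule $(M,\lambda)$ let $\partial_i(m)$ be the sum of the coefficients of the $x_ig$, $g\in\Gamma$, in $\lambda(m)$. The projection $U\to\ku\Gamma$ makes $M$ a graded space, $\partial_i$ has degree $g_i^{-1}$, and
\begin{equation}\label{leibniz}
\partial_i(m\ot n)=\partial_i(m)\ot n+\chi_i(m)\,m\ot\partial_i(n).
\end{equation}
Let $D$ be the algebra generated by the operators $\partial_i$ on $\nic$. It is well known that $D$ is the dual of $\nic$, and that $U$-comodules are the same as $\Gamma$-graded $D$-modules. An element of $D$, or of the free algebra on the $\partial_i$, has \emph{type} $\gamma$ if it lowers weights by $\gamma$.

A \emph{$\chi$-derivation} is a map with $r(ab)=r(a)b+\chi(a)\,a\,r(b)$. Thus a comodule algebra is a graded algebra with $\chi_i$-derivations $\partial_i$ of degree $g_i^{-1}$ satisfying the relations of $D$. These relations form a coideal, which has the following consequence.

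\begin{rmk}\label{coideal}
Suppose that operators $\partial_i$ satisfy \eqref{leibniz} with respect to some product. Let $r$ be a relation of $D$ of type $\gamma$ such that all shorter relations act as zero on both factors. Then $r$ acts as a $\chi_\gamma$-derivation.
\end{rmk}

For $t\in\operatorname{Hom}(\Z^\theta,\ku^\times)$, the \emph{rescaling} $A^t$ of a comodule algebra $A$ is obtained by replacing $\partial_i$ with $t(\beta_i)\partial_i$. The \emph{socle} of $A$ is the graded subalgebra $E=\bigcap_i\ker\partial_i$. We shall also use the subalgebra
$$A_j=\{a\in A:\partial_i\partial_j^n(a)=0\text{ for all }i\ne j,\ n\ge0\}.$$
A \emph{lift} of $x_j$ is an element $v\in A$ of degree $g_j$ with $\partial_i(v)=\delta_{ij}$ for all $i$. We call $A$ \emph{cleft} if every $x_i$ has a lift $v_i$. In this case $x_i\mapsto v_i$ defines a map of comodule algebras $f:T\to A$, where $T=T(V)$. Fix homogeneous elements $b\in T$ whose images form a basis of $\nic$.

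\begin{lema}\label{cleft}
Let $A$ be a comodule algebra with socle $E$.
\begin{enumerate}
\item $\dim A\le\dim\nic\,\dim E$, with equality if and only if $A$ is cleft. In that case $A=\bigoplus_bf(b)E$. This decomposition also holds for $A=T$.
\item If $E$ is graded simple, then $A$ is simple. Moreover, either $A_j=E$, or $x_j$ has a lift $v$ and $A_j=\bigoplus_{n<N_j}v^nE$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $A^n$ be the common kernel of the monomials of length $n+1$ in the $\partial_i$. Applying the monomials of length $n$ embeds $A^n/A^{n-1}$ in $\nic(n)\ot E$, and this gives the inequality. Surjectivity for $n=1$ provides the lifts. If the lifts exist, the embedding sends $f(b)a$ to $b\ot a$, so it is onto for every $n$.

(2) A nonzero costable ideal meets $E$ in a nonzero graded ideal. If $A_j\ne E$, then $E\cap\partial_j(A_j)$ is a nonzero graded ideal of $E$, so it contains $1$. Now apply (1) to $A_j$, with $\theta=1$.
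\end{proof}

The last part of the next lemma is the criterion of \cite[Theorem 4.2]{GM}.

\begin{lema}\label{division}
Every simple comodule algebra is equivalent to one whose socle is a graded division algebra. Let $A$, $A'$ have such socles. Then every $P\in{}^U\Mo_A$ is free over $A$, with a basis of weight vectors if $A$ and $P$ are graded by weights. Moreover $A\sim A'$ if and only if $A'\simeq A^t$, where $t(\gamma)=\chi_\gamma(g)$ for some $g\in\Gamma$.
\end{lema}

\begin{proof}
Let $\ku_g$ be the one-dimensional comodule of degree $g$. The part of degree $g$ of the socle of $\End_A(P)$ is the space of morphisms $\ku_g\ot P\to P$. Taking $P$ simple gives the first claim.

If the socle is a graded division algebra, $A$ has no nontrivial costable right ideal. Hence a nonzero homogeneous element of $P$ killed by all $\partial_i$ defines an embedding $\ku_g\ot A\to P$. Freeness follows by induction, and the simple objects are the $\ku_g\ot A$. An equivalence sends the simple object $A'$ to one of these, and the algebras $\End_A(\ku_g\ot A)$ are the stated rescalings.
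\end{proof}

\section{Reflections of comodule algebras}\label{s-refl}

Fix a frame $\bb$ and an index $j$, and put $q=q_j$, $N=N_j$. Primes will refer to the frame $s_j\bb$. For a $U_\bb$-comodule algebra $A$ consider the smash product $A\#D$. Denoting by $d_i$ the copy of $\partial_i$ in it, which has degree $g_i^{-1}$, we have
$$d_i\,a=\chi_i(a)\,a\,d_i+\partial_i(a),\qquad a\in A.$$
Put $d=d_j$ and define the subalgebra
$$R_j(A)=\bigoplus_{s<N}A\,d^s\subseteq A\#D.$$
We shall make it a comodule algebra over $U_{s_j\bb}$. By a \emph{formula of type $\gamma$} we mean a family of maps $\rho:A\to R_j(A)$ of the form
$$\rho(a)=\sum_{s<N}\chi_j(a)^s\,r_s(a)\,d^s,$$
where $r_s\in D$ has type $\gamma-s\beta_j$ and does not depend on $A$.

\begin{lema}\label{top}
If a nonzero formula of type $\gamma$ is a $\chi_\gamma$-derivation for all $A$, and $r_s$ is its last nonzero coefficient, then $\gamma=\beta_l+s\beta_j$ for some $l$.
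\end{lema}

\begin{proof}
Take $A=\nic$. Comparing coefficients of $d^s$ shows that $r_s$ is a nonzero twisted derivation of $\nic$. Thus it kills $1$ and does not kill some $x_l$, so it has type $\beta_l$.
\end{proof}

Let $i\ne j$. Starting from $u_0=d_i$, define in $A\#D$
$$\ad_n(z)=u_nz-\chi_{\beta_i+n\beta_j}(z)\,z\,u_n,\qquad u_{n+1}=\ad_n(d).$$
Each $\ad_n$ is a $\chi_{\beta_i+n\beta_j}$-derivation. On expanding $u_{n+1}a$ the terms in $\partial_j(a)u_n$ cancel, and we get
$$\ad_{n+1}(a)=\chi_j(a)\ad_n(a)\,d-q_{ji}^{-1}q^{-n}\,d\,\ad_n(a)+\ad_n(\partial_ja),\qquad a\in A.$$
By induction $\ad_n|_A$ is a formula of type $\beta_i+n\beta_j$. Its constant coefficient is $r_0=u_n$, and for $n<N$
\begin{equation}\label{leading}
r_n=\prod_{l=0}^{n-1}\bigl(1-(q^lq_{ij}q_{ji})^{-1}\bigr)\,\partial_i.
\end{equation}
This coefficient is nonzero for $n=m_i$. For $n=m_i+1$ it is zero, or else $n=N$. Lemma \ref{top} then shows that the formula $\ad_{m_i+1}|_A$ vanishes, so $u_{m_i+1}=0$. Therefore
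$$\partial'_i:=\ad_{m_i}$$
kills $d$ and preserves $R_j(A)$. Finally, let $\partial'_j$ be the $\chi_j^{-1}$-derivation of $R_j(A)$ with $\partial'_j(A)=0$ and $\partial'_j(d)=1$. It respects the commutation rule of $d$ with $A$, and it respects $d^N=0$ because $\partial'_j(d^s)=(s)_q\,d^{s-1}$.

\begin{prop}\label{reflection}
With these operators $R_j(A)$ is a $U_{s_j\bb}$-comodule algebra. It has dimension $N_j\dim A$ and socle $A_j$.
\end{prop}

\begin{proof}
We show by induction on the length that each relation $r$ of $D'$, of type $\gamma$, acts as zero for all $A$. By Remark \ref{coideal}, $r$ is a $\chi_\gamma$-derivation. It kills $d$, since its length is at least $2$. Its restriction to $A$ is a formula of type $\gamma$, because the $\partial'_i$ take formulas to formulas. If this formula were nonzero, Lemma \ref{top} would give $\gamma=\beta_l+s\beta_j$ with $s\ge0$. Since $\gamma\in\Na s_j\bb$, this forces $l\ne j$ and $\gamma=\beta'_l+n\beta'_j$ with $n\le m_l$. By Theorem \ref{roots} (3), $D'$ has no relation of this type.

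The kernel of $\partial'_j$ is $A$. The coefficients of $\partial'_i|_A$ are combinations of monomials $\partial_j^s\partial_i\partial_j^n$, so $A_j$ lies in the socle. Conversely, let $a$ be in the socle. Then $\partial_i(a)=0$ for $i\ne j$ by \eqref{leading}. The element $\partial_j(a)=da-\chi_j(a)ad$ is again in the socle, and so $a\in A_j$.
\end{proof}

Sending $d$ to $t(\beta_j)d$ gives $R_j(A^t)\simeq R_j(A)^t$. Let $R'_j$ be the reflection at $j$ for the frame $s_j\bb$.

\begin{prop}\label{bijection}
There is $t$, independent of $A$, such that $R'_jR_j(A)\sim A^t$. The reflection $R_j$ induces a bijection between the equivalence classes of simple comodule algebras over $U_\bb$ and over $U_{s_j\bb}$.
\end{prop}

\begin{proof}
The algebra $A''=R'_jR_j(A)$ is generated by $R_j(A)$ and a new element $y$. It acts on $P=R_j(A)=\bigoplus_sd^sA$ by right $A$-linear maps, with $y$ acting as $\partial'_j$. The operators $d$ and $y$ generate $M_N(\ku)$, and the $(0,0)$ entry of the matrix of $a\in A$ is $a$. Hence $A''\to\End_A(P)$ is onto, and it is bijective by dimension.

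We now define operators $\partial^P_i$ on $P$. Put $\partial_j^P(z)=-q^{-1}\chi_j(z)\,zd$. For $i\ne j$ let $\partial_i^P$ be the action of $u'_{m_i}\in D'$. We claim that there are $t_i\in\ku^\times$ such that
$$\partial^P_i(cz)=\partial''_i(c)z+\chi_i(c)\,c\,\partial_i^P(z),\qquad
\partial^P_i(za)=\partial_i^P(z)a+t_i\,\chi_i(z)\,z\,\partial_i(a)$$
for $c\in A''$, $z\in P$, $a\in A$. For $i=j$ both rules are checked directly on generators, with $t_j=q^{-1}$. For $i\neq j$ the first rule is the definition of $\partial''_i$. For the second, apply $u'_{m_i}z=\chi_i(z)zu'_{m_i}+\ad'_{m_i}(z)$ to $a$ and use $y(a)=0$. The element $u'_{m_i}(a)$ is a nonzero multiple of $(\partial'_j)^{m_i}\partial'_i(a)$, which by \eqref{leading} is a nonzero multiple of $\partial_i(a)$. This proves the claim.

Suppose that $r$ is a shortest homogeneous relation of $D$ not vanishing on $P$. By Remark \ref{coideal} it commutes with the homogeneous elements of $A''$ up to scalars, so $r(1)\ne0$. But $\ku[d]$ is killed by $\partial^P_i$ for $i\ne j$ and is stable under $\partial_j^P$, and $(\partial_j^P)^N=0$. Thus $r(1)=0$, a contradiction. Hence $P\in{}^U\Mo_{A^t}$ with $t(\beta_i)=t_i$, and $A''\simeq\End_{A^t}(P)$ as comodule algebras.

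A costable ideal $I$ of $A$ gives the costable ideal $\bigoplus_sId^s$ of $R_j(A)$. So if $A$, and hence $A''$, is simple, then $R_j(A)$ is simple. Since $R_j(eAe)=eR_j(A)e$ for coinvariant idempotents $e$, the reflection preserves $\sim$. On classes, both $R'_jR_j$ and $R_jR'_j$ are rescalings, so $R_j$ is bijective.
\end{proof}

\section{Module categories over Nichols algebras of diagonal type}\label{s-general}

For a graded algebra $E$ and $\gamma\in\Z^\theta$ define the \emph{twisted center}
$$C_\gamma(E)=\{z\in E_{g_\gamma}:az=\chi_\gamma(a)\,za\text{ for all }a\in E\}.$$
If $E$ is graded simple, a nonzero $z\in C_\gamma(E)$ is invertible. Taking $a=z$ gives
\begin{equation}\label{isotropic}
C_\gamma(E)\ne0\ \Longrightarrow\ \chi_\gamma(g_\gamma)=1.
\end{equation}

\begin{defi}
A comodule algebra with socle $E$ is \emph{standard} if it has lifts $v_1,\dots,v_\theta$ such that
\begin{equation}\label{standard}
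a\,v_i=\chi_i(a)\,v_i\,a,\qquad a\in E.
\end{equation}
\end{defi}

A standard algebra is simple if and only if $E$ is graded simple, since a graded ideal $I$ of $E$ gives the costable ideal $\bigoplus_bf(b)I$.

Let $X$ be the socle of $T=T(V_\bb)$. For $r\in X$ the element $[r,x_i]=rx_i-\chi_i(r)x_ir$ lies again in $X$. Let $\Zc_\bb$ be the quotient of $X$ by the ideal of $X$ generated by all these elements. A \emph{datum} is a triple $(\bb,E,\varphi)$, where $\bb$ is a frame, $E$ is a finite-dimensional graded division algebra, and $\varphi:\Zc_\bb\to E$ is an algebra map sending the component of weight $\gamma$ into $C_\gamma(E)$.

\begin{rmk}\label{generators}
By Lemma \ref{cleft}, $T$ is free over $X$ and the defining ideal of $\nic$ is $I=TX^+$. Hence $I/VI\simeq X^+/(X^+)^2$ and $I/(VI+IV)\simeq\Zc^+/(\Zc^+)^2$. Thus $\varphi$ is determined by one element of a twisted center for each minimal defining relation of $\nic$.
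\end{rmk}

Let $T\#E$ be the comodule algebra $T\ot E$ with $ax_i=\chi_i(a)x_ia$ and $\partial_i(E)=0$. Define
$$\Ac(\bb,E,\varphi)=(T\#E)\big/\bigl(r-\varphi(r):r\in X\bigr).$$

\begin{prop}\label{param}
The algebra $\Ac(\bb,E,\varphi)$ is standard with socle $E$. Every standard $U_\bb$-comodule algebra with socle $E$ is of this form, with $\varphi$ induced by $f|_X$.
\end{prop}

\begin{proof}
Let $\mathfrak a=\sum_{r\in X}T(r-\varphi(r))E$, a subcomodule of $T\#E$. For $r$ of weight $\gamma$ and $a\in E$,
\begin{align*}
a\,(r-\varphi(r))&=\chi_\gamma(a)\,(r-\varphi(r))\,a,\\
(r-\varphi(r))\,x_i&=\chi_i(r)\,x_i\,(r-\varphi(r))+[r,x_i].
\end{align*}
Since $\varphi([r,x_i])=0$, the space $\mathfrak a$ is a two-sided ideal. The quotient is $T\ot_XE=\bigoplus_bbE$. It is cleft, so by Lemma \ref{cleft} its socle is exactly $E$.

If $A$ is standard, then $f(X)\subseteq E$, and \eqref{standard} shows that $f|_X$ defines a datum. The resulting map $\Ac(\bb,E,\varphi)\to A$ is bijective by Lemma \ref{cleft}.
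\end{proof}

In positive characteristic a cleft algebra need not be standard. The next lemma shows that one reflection then simplifies its socle.

\begin{lema}\label{dichotomy}
Let $A$ be cleft with graded simple socle $E$, and fix $j$. Either $x_j$ has a lift satisfying \eqref{standard}, or $q_j=1$ and $A_j$ is a graded simple algebra whose center has smaller dimension than that of $E$.
\end{lema}

\begin{proof}
Let $v$ be a lift of $x_j$. Put $\chi=\chi_j$ and $\delta(a)=av-\chi(a)va$ for $a\in E$. Then $\delta(a)\in E$ and $\delta(ab)=a\delta(b)+\chi(b)\delta(a)b$. The center $Z$ of $E$ is graded, and its nonzero homogeneous elements are invertible. For such an element $z$, the equality $\delta(za)=\delta(az)$ reads
\begin{equation}\label{central}
(1-\chi(z))\,z\,\delta(a)=a\,\delta(z)-\chi(a)\,\delta(z)\,a.
\end{equation}
We distinguish three cases.

\smallbreak
(A) \emph{$\chi(z)\ne1$ for some $z$.} By \eqref{central}, the lift $v-(1-\chi(z))^{-1}z^{-1}\delta(z)$ satisfies \eqref{standard}.

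\smallbreak
(B) \emph{$\chi(z)=1$ and $\delta(z)=0$ for all $z$.} The algebra $E$ is graded free over $Z$. The map $E\ot_ZE^{\rm op}\to\End_Z(E)$ is onto by the graded density theorem, and so it is bijective. Let $\sum s_n\ot t_n$ be the preimage of a graded $Z$-linear projection of $E$ onto $Z$. Then $\sum s_nt_n=1$ and $\sum as_n\ot t_n=\sum s_n\ot t_na$. Since $v$ commutes with $Z$, the element $\sum\chi(s_n)^{-1}s_nvt_n$ is well defined. It is a lift satisfying \eqref{standard}.

\smallbreak
(C) \emph{$\chi(z)=1$ and $\delta(z)\ne0$ for some $z$.} By \eqref{central}, $c=z^{-1}\delta(z)$ is a nonzero element of $C_{\beta_j}(E)$. Hence $q_j=1$ by \eqref{isotropic}, and $N_j=p=\operatorname{char}\ku$. Put $y=c^{-1}v$. Then $A_j=\bigoplus_{n<p}y^nE$ and $zyz^{-1}=y+1$. So $w\mapsto zwz^{-1}-w$ takes a polynomial in $y$ of order $n>0$ to one of order exactly $n-1$. It follows that every nonzero graded ideal of $A_j$ meets $E$, and $A_j$ is graded simple. It also follows that the center of $A_j$ lies in $E$, hence in $Z$. It does not contain $z$.
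\end{proof}

\begin{teo}\label{complete}
Every indecomposable exact module category over $\Rep(U_\ee)$ is equivalent to ${}_A\Mo$, where $A$ is obtained from some $\Ac(\bb,E,\varphi)$ by a finite sequence of reflections.
\end{teo}

\begin{proof}
Begin with a representative $A$ whose socle $E$ is a graded division algebra. If some $x_j$ has no lift, then $A_j=E$, so $R_j(A)$ has the same socle and larger dimension. Since this dimension is bounded by $\dim\nic_\ee\dim E$, after finitely many reflections we reach a cleft algebra.

Now let $A$ be cleft with graded simple socle, but not standard. By Lemma \ref{dichotomy} there is $j$ such that the socle $A_j$ of $R_j(A)$ is graded simple with smaller center. The algebra $R_j(A)$ is again cleft, because its dimension is $N_j\dim\nic\,\dim E=\dim\nic\,\dim A_j$. Repeating this step we reach a standard simple algebra.

By the graded Wedderburn theorem, its socle $E$ has an idempotent $e$ of degree $1$ such that $eEe$ is a graded division algebra. This idempotent commutes with the $v_i$, so the corresponding corner is standard. Propositions \ref{param} and \ref{bijection} finish the proof, since rescalings of standard algebras are standard.
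\end{proof}

\subsection{Equivariant equivalence classes}

Order $\Z^\theta$ by declaring $\gamma>0$ when its last nonzero coordinate is positive. A datum is \emph{positive} if $\varphi$ vanishes in all weights $\gamma<0$. Let $R_\bb$ be the composite of the reflections leading from $\bb$ back to $\ee$ along the gallery of $\bb$.

\begin{teo}\label{general}
Assume that $\chi_\beta(g_\beta)\ne1$ for every root $\beta$. The indecomposable exact module categories over $\Rep(U_\ee)$ are the categories of modules over the algebras $R_\bb\Ac(\bb,E,\varphi)$, with $(\bb,E,\varphi)$ a positive datum.

Two positive data give equivalent module categories if and only if $\bb=\bb'$ and there are a graded algebra isomorphism $\sigma:E\to E'$ and $g\in\Gamma$ such that $\sigma\varphi(r)=\chi_\gamma(g)\,\varphi'(r)$ for all $\gamma$ and all $r$ of weight $\gamma$.
\end{teo}

The proof uses filtrations. A \emph{filtered} $U_\bb$-comodule algebra has an increasing family of graded subspaces $F_\gamma$, $\gamma\in\Z^\theta$, such that each nonzero element lies in a least $F_\gamma$ and
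$$1\in F_0,\qquad F_\gamma F_{\gamma'}\subseteq F_{\gamma+\gamma'},\qquad\partial_i(F_\gamma)\subseteq F_{\gamma-\beta_i}.$$
Then $\gr A$ is a comodule algebra graded by weights. Giving $d$ the weight $-\beta_j$ makes $R_j(A)$ filtered, and $\gr R_j(A)=R_j(\gr A)$. Set
$$\nu(A)=2\mu(\gr A)-\mu(\nic_\bb).$$
The reflection $R_j$ lowers $\mu(\gr A)$ by $(N_j-1)\beta_j/2$. By Theorem \ref{roots} (1), \emph{$\nu$ is invariant under reflections}.

\begin{lema}\label{nu}
Let $A\sim A'$ be filtered $U_\bb$-comodule algebras. Assume that $\gr A$ is simple and that the socles of $A'$ and $\gr A'$ are graded division algebras. Then $\nu(A)=\nu(A')$.
\end{lema}

\begin{proof}
Write $A=\End_{A'}(P)$. Let $F_\gamma P$ be spanned by the elements $a\,r(z)\,a'$, where $z\in P$, $a\in F_{\gamma_1}$, $a'\in F_{\gamma_2}$, $r\in D$ has type $\gamma_3$ and $\gamma_1+\gamma_2-\gamma_3\le\gamma$. Then $\gr P$ is a $(\gr A,\gr A')$-bimodule in the category of comodules, and $\dim\gr P=\dim P$.

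By Lemma \ref{division}, $P$ and $\gr P$ are free of the same rank over $A'$ and $\gr A'$. The map $\gr A\to\End_{\gr A'}(\gr P)$ is injective by simplicity, and so it is bijective by dimension. If $\gamma_1,\dots,\gamma_n$ are the weights of a basis of $\gr P$, then $h(\gr A)=h(\gr A')\sum_{s,s'}e^{\gamma_s-\gamma_{s'}}$. Hence $\mu(\gr A)=\mu(\gr A')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Existence.} Let $A$ be a $U_\ee$-comodule algebra whose socle $E$ is a graded division algebra. Let $F_\gamma$ consist of the elements killed by all $r\in D$ of type greater than $\gamma$. This is a filtration with $F_0=E$. If $a$ first appears in $F_\gamma$ with $\gamma>0$, some monomial $r\partial_i$ of type $\gamma$ does not kill $a$, so $\partial_i(a)$ first appears in $F_{\gamma-\beta_i}$. Thus the socle of $\gr A$ is $E$, in weight $0$.

Consider, over any frame, a comodule algebra $G$ graded by weights and with socle $E$ in weight $0$. As in the proof of Theorem \ref{complete}, reflecting at indices without a lift leads to a cleft algebra with socle $E$ over some frame $\bb$. Its Hilbert series is $\dim E\cdot h(\nic_\bb)$. Thus $\nu(G)=\mu(\nic_\bb)$, and by \eqref{mean} the frame $\bb$ does not depend on the choices made.

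All weights met during this process lie in $\Na\bb$. If $x_j$ has a lift in $G$, the weight $\beta_j$ occurs. If it has none, we may reflect first at $j$, and then $-\beta_j$ occurs. Therefore $x_j$ has a lift if and only if $\beta_j\in\Na\bb$. For $G=\gr A$ this shows that the process can follow the gallery of $\bb$, and that it stops at the end of this gallery.

Replace $A$ by its reflection along the gallery. Now $\gr A$ is cleft with socle $E$. The socle of $A$ contains $E$ and its dimension is at most that of the socle of $\gr A$, so it equals $E$. By dimension, $A$ is cleft.

Suppose that a lift $v_i$ first appears in $F_\gamma$ with $\gamma>\beta_i$. Its symbol lies in the socle of $\gr A$, so $\gamma=0$, and subtracting an element of $E$ lowers $\gamma$. Hence we may choose $v_i\in F_{\beta_i}$. If $\beta_i<0$, then $av_i-\chi_i(a)v_ia\in E\cap F_{\beta_i}=0$ for $a\in E$. If $\beta_i>0$, Lemma \ref{dichotomy} gives a lift satisfying \eqref{standard}. It differs from $v_i$ by an element of $E$, so it lies in $F_{\beta_i}$ too.

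Thus $A\simeq\Ac(\bb,E,\varphi)$, and $\varphi$ maps the weight $\gamma$ component into $E\cap F_\gamma$, which is zero for $\gamma<0$. Since rescaling preserves positivity, Proposition \ref{bijection} gives the first assertion.

\smallbreak
\emph{Uniqueness.} For a positive datum, filter $\Ac=\Ac(\bb,E,\varphi)$ by letting $F_\gamma$ be the sum of the $f(b)E$ with $b$ of weight at most $\gamma$. The decomposition $T=\bigoplus_bbX$ and positivity give $f(T_\gamma)\subseteq F_\gamma$, so this is a filtration. The algebra $\gr\Ac$ is cleft, has socle $E$, and $\nu(\Ac)=\mu(\nic_\bb)$.

Suppose that $R_\bb\Ac\sim R_{\bb'}\Ac'$. Reflecting $R_\bb\Ac$ along the gallery of $\bb'$ gives a filtered algebra with simple associated graded algebra, which is equivalent to a rescaling of $\Ac'$. Lemma \ref{nu} yields $\mu(\nic_\bb)=\mu(\nic_{\bb'})$, so $\bb=\bb'$. By Proposition \ref{bijection}, $\Ac\sim\Ac'$.

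Finally, the lifts satisfying \eqref{standard} are unique, since two of them differ by an element of $C_{\beta_i}(E)=0$. The stated condition now follows from Lemma \ref{division} and Proposition \ref{param}, and so does its converse.
\end{proof}

\begin{exa}
Let $\theta=2$, $q_1=q_2=q$ and $q_{12}q_{21}=q^{-1}$, with $q$ of order $N>3$. There are six frames. In each of them $\nic$ is defined by two Serre relations and the $N$-th powers of three root vectors $x_\beta$. By \eqref{isotropic}, $\varphi$ kills the Serre elements. Modulo these, $T$ has a PBW basis in the $x_\beta$ and $[x_\beta^N,x_i]=0$, so the values of $\varphi$ on the $x_\beta^N$ are unconstrained. A positive datum therefore consists of $\bb$, $E$, and an element of $C_{N\beta}(E)$ for each root $\beta\in\Na\bb\cap\Na\ee$.
\end{exa}

\section{Module categories over quantum linear spaces}\label{s-qls}

In this section $q_{ij}q_{ji}=1$ for all $i\ne j$, and $q_i=1$ is allowed. The algebra $\nic$ is defined by $x_i^{N_i}=0$ and $x_ix_j=q_{ij}x_jx_i$.

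All the $m_i$ vanish, so frames correspond to subsets $J\subseteq\{1,\dots,\theta\}$, with $\beta_i=-\ee_i$ for $i\in J$ and $\beta_i=\ee_i$ otherwise. The reflections commute, and we denote by $R_J$ their composite over $j\in J$. Thus $R_J(A)$ is the subalgebra of $A\#D$ generated by $A$ and the $d_j$, $j\in J$. For $i\notin J$ the operator $\partial'_i$ extends $\partial_i$ and kills the $d_j$. For $i\in J$ it kills $A$ and $\partial'_i(d_j)=\delta_{ij}$.

\begin{defi}
Work in the frame given by $J$. Let $E$ be a finite-dimensional graded division algebra, $\xi_i\in C_{N_i\beta_i}(E)$, and $\alpha_{ij}\in C_{\beta_i+\beta_j}(E)$ for $i<j$. The algebra $\Ac(J,E,\xi,\alpha)$ is generated by $E$ and $v_1,\dots,v_\theta$, subject to \eqref{standard} and
$$v_i^{N_i}=\xi_i,\qquad v_iv_j-q_{ij}\,v_jv_i=\alpha_{ij}\quad(i<j).$$
Its coaction is given by the grading of $E$ and $\lambda(v_i)=x_i\ot1+g_i\ot v_i$. The quadruple $(J,E,\xi,\alpha)$ is \emph{reduced} if for every $j\in J$ we have $\alpha_{ij}=0$ for all $i<j$, and $\xi_j=0$ unless $q_j=1$.
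\end{defi}

\begin{lema}
The algebras $\Ac(J,E,\xi,\alpha)$ are exactly the standard algebras with socle $E$ over the frame given by $J$.
\end{lema}

\begin{proof}
We use the diamond lemma \cite{B}. The ambiguities involving $E$ resolve because $\xi_i$ and $\alpha_{ij}$ lie in the twisted centers. For $v_i^{N_i+1}$ use $q_i^{N_i}=1$. For $v_i^{N_i}v_j$ and $v_iv_j^{N_j}$, the terms containing $\alpha_{ij}$ add up to multiples of $(N_i)_{q_i}=0$ and $(N_j)_{q_j}=0$. For $v_iv_jv_l$ use $\alpha_{ij}v_l=q_{il}q_{jl}v_l\alpha_{ij}$ and its two analogues. So the dimension is $\dim\nic\,\dim E$, and the socle is $E$ by Lemma \ref{cleft}. The converse follows from Proposition \ref{param} and Remark \ref{generators}, since $x_i^{N_i}$ and $x_ix_j-q_{ij}x_jx_i$ lie in $X$.
\end{proof}

\begin{teo}\label{qls}
Let $\nic_\ee$ be a finite-dimensional quantum linear space over any field. The indecomposable exact module categories over $\Rep(U_\ee)$ are the categories of modules over the algebras $R_J\Ac(J,E,\xi,\alpha)$, with $(J,E,\xi,\alpha)$ reduced.

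Two reduced quadruples give equivalent module categories if and only if $J=J'$ and there are a graded algebra isomorphism $\sigma:E\to E'$, $g\in\Gamma$ and $b_i\in C_{\beta_i}(E')$ such that
$$\sigma(\alpha_{ij})=\chi_{\beta_i+\beta_j}(g)\,\alpha'_{ij},\qquad\sigma(\xi_i)=\chi_{\beta_i}(g)^{N_i}\,\xi'_i+b_i^{N_i}.$$
Here $b_i=0$ unless $q_i=1$.
\end{teo}

For the proof we need to know when a reflection of a standard algebra is again standard.

\begin{lema}\label{invariance}
A cleft algebra equivalent to a simple standard algebra is standard.
\end{lema}

\begin{proof}
Realize the standard algebra as $eAe$ and the cleft one as $(1-e)A(1-e)$, with $A$ simple. Let $E$ be the socle of $A$. Adding the lifts of the two corners gives lifts $v_i\in A$ commuting with $e$. The ideal $I=EeE$ is then stable under $a\mapsto av_i-\chi_i(a)v_ia$. Hence $\bigoplus_bf(b)I$ is a costable ideal of $A$, and $I=E$.

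Write $1=\sum s_nt_n$ with $s_n\in Ee$ and $t_n\in eE$ of inverse degrees. If the $w_i$ are lifts in $eAe$ satisfying \eqref{standard}, the elements $\sum_n\chi_i(s_n)^{-1}s_nw_it_n$ are lifts in $A$ satisfying \eqref{standard}. They commute with $1-e$, so the other corner is standard.
\end{proof}

\begin{lema}\label{pivot}
Let $A=\Ac(J,E,\xi,\alpha)$.
\begin{enumerate}
\item Let $K$ be a set of indices with largest element $j$. Assume that $\alpha_{ij}=0$ for all $i<j$, and that $\xi_j=0$ or $q_j=1$. Then $R_K(A)$ is not equivalent to a standard algebra.
\item If $q_j\ne1$ and $\xi_j\ne0$, then $R_j(A)$ is standard.
\item If $\alpha_{ij}\ne0$, and $\xi_j=0$ or $q_j=1$, then $R_{\{i,j\}}(A)$ is equivalent to a standard algebra.
\end{enumerate}
\end{lema}

\begin{proof}
For any $K$, the socle $E_K$ of $R_K(A)$ is generated by $E$ and the $v_l$ with $l\in K$. The elements $v_l$ for $l\notin K$ and $d_l$ for $l\in K$ are lifts. Each of these lifts $u$ satisfies $au=\chi(a)ua$ for $a\in E$, where $\chi$ is $\chi_l$ or $\chi_l^{-1}$ respectively.

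\smallbreak
(1) By Lemma \ref{invariance} it suffices to show that $R_K(A)$ is not standard. The element $v_j$ is normal in $E_K$. If $\xi_j=0$ it is nilpotent, so $E_K$ is not graded simple. If $q_j=1$, then $av_j=\chi_j(a)v_ja$ for all $a\in E_K$, so $v_j$ commutes with every $a\in E_K$ of degree $g_j^{-1}$. But $d_jv_j-v_jd_j=1$. Hence no lift $d_j+a$ commutes with $v_j$, as \eqref{standard} would require.

\smallbreak
(2) The element $v_j$ is invertible, and $N_j\ne0$ in $\ku$. The map $u\mapsto\chi(g_j)^{-1}v_juv_j^{-1}$ permutes the lifts of a given generator that satisfy $au=\chi(a)ua$ for $a\in E$. Its $N_j$-th power fixes them, since $v_j^{N_j}\in E$. Averaging gives a fixed lift, and this satisfies \eqref{standard} for all $a\in E_K$.

\smallbreak
(3) By \eqref{isotropic}, $q_iq_j=1$. Put $q=q_i$ and $N=N_i=N_j$.

Assume first that $q=1$. For $u$ as above and $l\in\{i,j\}$, the element $c_l(u)=v_lu-\chi(g_l)uv_l$ lies in a twisted center of $E$. Put $z=c_i(u)\alpha_{ij}^{-1}$. Then $zv_j$ has the same degree as $u$ and the same commutation rule with $E$, and
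$$c_j(zv_j)=0,\qquad c_i(zv_j)=\chi(g_i)\,q_{ji}\,c_i(u).$$
Subtracting a multiple of $zv_j$ from $u$ thus kills $c_i(u)$ and leaves $c_j(u)$ unchanged. The symmetric correction kills $c_j(u)$, so $R_K(A)$ is standard.

Assume now that $\xi_j=0$. The elements $x=v_j$ and $y=\alpha_{ij}^{-1}v_i$ satisfy $yx=1+q\,xy$ and $x^N=0$. The element $w=xy$ has degree $1$ and commutes with $E$. By induction, $x^ny^n$ is a nonzero multiple of $\prod_{l=0}^{n-1}(w-(l)_q)$. For $n=N$ this product vanishes and its roots are distinct. Let $e_l$, $l\in\Z/N$, be the corresponding idempotents of $\ku[w]$. From $wx=x(1+qw)$ and $yw=(1+qw)y$ we get $xe_l=e_{l+1}x$ and $ye_{l+1}=e_ly$.

Choose $e=e_l\ne0$. Since $E_K=\bigoplus_{m,n<N}x^my^nE$, we have $eE_Ke=eE$. So $eR_K(A)e$ is standard, with lifts $eue$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qls}]
For a class $\Mo$ let $S(\Mo)$ be the set of those $J$ such that $\Mo$ is represented by $R_J(A)$ with $A$ standard. It is nonempty by Theorem \ref{complete} and Proposition \ref{bijection}. Order the subsets by $\sum_{j\in J}2^j$. Then the symmetric difference $J\triangle K$ precedes $J$ exactly when $\max K\in J$.

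Let $\Mo$ be represented by $R_J(A)$ with $A=\Ac(J,E,\xi,\alpha)$. By Proposition \ref{bijection}, $J\triangle K\in S(\Mo)$ if and only if $R_K(A)$ is equivalent to a standard algebra. If the quadruple is reduced, Lemma \ref{pivot} (1) shows that $J$ is the least element of $S(\Mo)$. If it is not reduced, part (2) or (3) gives a smaller element. Hence $\Mo$ has a reduced representative, and its set $J$ is determined by $\Mo$.

For fixed $J$ the map $R_J$ is bijective on classes, so it remains to apply Lemma \ref{division}. The lifts satisfying \eqref{standard} are the $v_i+b_i$ with $b_i\in C_{\beta_i}(E)$, and $b_i\ne0$ forces $q_i=1$ and $N_i=p$. This substitution leaves $\alpha_{ij}$ unchanged and replaces $\xi_i$ by $\xi_i+b_i^p$. Together with the rescaling by $g\in\Gamma$, this is the stated condition.
\end{proof}

If $\ku$ is algebraically closed, then $E=\ku_\psi F$ for a subgroup $F\subseteq\Gamma$ and a 2-cocycle $\psi$. The space $C_\gamma(E)$ is one-dimensional if $g_\gamma\in F$ and $\chi_\gamma(f)=\psi(f,g_\gamma)\psi(g_\gamma,f)^{-1}$ for all $f\in F$, and it is zero otherwise. For $J=\emptyset$ we recover the algebras $\Ac(V,F,\psi,\xi,\alpha)$ of \cite{M2}.

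\begin{exa}
Let $\ku$ be algebraically closed of characteristic $p$, $\theta=1$, $\Gamma=\langle g_1\rangle$ of order $p$ and $\chi_1=1$. For each of the two sets $J$, the choice $E=\ku$ gives pairwise inequivalent categories indexed by $\xi_1\in\ku$, and $E=\ku\Gamma$ gives a single category. The family with $J=\{1\}$ and $\xi_1\ne0$ has no counterpart when $q_1\ne1$.

If instead $\Gamma=1$ and $\ku$ is any field of characteristic $p$, the module categories are given by $J$, a division algebra $E$ with center $Z$, and a class in the additive group $Z/Z^p$, up to isomorphisms of $E$.
\end{exa}

\begin{rmk}\label{compare}
Over $\mathbb C$, Theorem \ref{qls} differs in two points from the statement in the arXiv version of \cite{M2}. First, distinct parameters may give equivalent categories. If $\theta=1$, $\Gamma=\langle g_1\rangle$ has order $4$, $q_1=-1$ and $E=\ku\Gamma$, the graded automorphism $g_1\mapsto\sqrt{-1}\,g_1$ of $E$ changes the sign of $\xi_1$.

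Second, subcomodules $W\subseteq V$ do not give all categories. Let $\Gamma=\langle g_1,g_2\rangle\simeq(\Z/2)^2$ and let all $q_{ij}$ be $-1$. The coideal subalgebra generated by $\Gamma$ and $x_1+x_2g_1g_2$ has dimension $8$ and socle $\ku\Gamma$, and both $\partial_i$ are nonzero on it. On an algebra attached to a one-dimensional subcomodule $W$, one of the $\partial_i$ vanishes. By Lemma \ref{division} the two are not equivalent.
\end{rmk}

\section{Module categories over liftings}\label{s-lift}

Let $H$ be a cocycle deformation of $U_\ee$. Equivalently, there is a $(U_\ee,H)$-biGalois object, and the cotensor product with it is a tensor equivalence between the categories of comodules \cite{S}. It preserves simple algebras and Morita equivalence. Hence Theorems \ref{complete}, \ref{general} and \ref{qls} describe the module categories over $\Rep(H)$ by the same data.

Over an algebraically closed field of characteristic zero, every finite-dimensional pointed Hopf algebra with Abelian group is such a deformation \cite[Theorem 1.1]{AG}. For quantum linear spaces, the arguments of \cite{AS} and \cite{M2} adapt to any field.

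\begin{prop}
Let $\nic_\ee$ be a quantum linear space with all $q_i\ne1$, over any field. Every Hopf algebra $H$ with $\gr H\simeq U_\ee$ is a cocycle deformation of $U_\ee$.
\end{prop}

\begin{proof}
The space of $a\in H$ with $\Delta(a)=a\ot1+g\ot a$ is an extension of $V_g$ by $\ku(1-g)$. Conjugation by $g$ fixes $1-g$ and has no eigenvalue $1$ on $V_g$, so the extension splits over $\Gamma$. Thus $x_i$ lifts to a skew-primitive $a_i$ with character $\chi_i$.

No pair $(g_l,\chi_l)$ equals $(g_i^{N_i},\chi_i^{N_i})$, as this would give $q_l=1$. Suppose that it equals $(g_ig_j,\chi_i\chi_j)$ with $i\ne j$. Then $l\ne i,j$, and $q_{il}q_{li}=q_{jl}q_{lj}=1$ give $q_i=q_j=-1$, so again $q_l=1$. Therefore
$$a_i^{N_i}=\mu_i(1-g_i^{N_i}),\qquad a_ia_j-q_{ij}a_ja_i=\lambda_{ij}(1-g_ig_j),$$
with $\mu_i=0$ unless $\chi_i^{N_i}=1$, and $\lambda_{ij}=0$ unless $\chi_i\chi_j=1$.

Take $\xi_i=-\mu_ig_i^{N_i}$ and $\alpha_{ij}=-\lambda_{ij}g_ig_j$. The formulas $g\mapsto g\ot g$ and $v_i\mapsto v_i\ot1+g_i\ot a_i$ make $\Ac(\emptyset,\ku\Gamma,\xi,\alpha)$ a $(U_\ee,H)$-bicomodule algebra. Both Galois maps reach the algebra generators of the corresponding Hopf algebra, so they are onto. They are bijective by dimension.
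\end{proof}

The hypothesis $q_i\ne1$ cannot be dropped here. For $\Gamma=1$ the liftings include all restricted enveloping algebras of dimension $p^\theta$, and we make no claim about those that are not cocycle deformations.

\end{document}
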